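\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\underline{Step \arabic*:},ref=\arabic*,wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\Lor}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

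\begin{document}
\title{Determining, lifting, and embedding pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 3$, and let $\alpha$ be the number of ones in the binary expansion of $d-1$. We construct a measurement with $4d-2-\alpha$ outcomes ($4d-3-\alpha$ if $d$ is even) which determines every pure state on $\CC^d$ among all states. The best published bound was $5d-6$. Our number is the exact minimum when $d$ is odd and $\alpha\leq 3$, and when $d$ is even and $\alpha=2$.

We also construct $4d-3-\alpha$ vectors for which PhaseLift recovers every signal in $\CC^d$. If $d$ is odd and $\alpha\leq3$, no recovery method can use fewer.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Herm_d$ be the real vector space of Hermitian $d\times d$ matrices. A \emph{measurement of size $n$} is a linear map $M\colon \Herm_d\to\RR^n$. It is an \emph{intensity measurement} if $M(X)=(a_j^*Xa_j)_{j=1}^n$ for some vectors $a_j\in\CC^d$. Following \cite{BDK16}, we call $M$ \emph{strictly complete} if
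\begin{equation}\label{eq:sc}
X\succeq0,\quad x\in\CC^d,\quad M(X)=M(xx^*)\qquad\Longrightarrow\qquad X=xx^*.
\end{equation}
Let $s(d)$ be the least size of a strictly complete measurement. In the language of quantum tomography, $s(d)$ is the least number of outcomes of a positive operator valued measure (POVM) which determines each pure state among all states, pure or mixed. Equivalently, $s(d)-1$ is the least number of observables whose expectation values do so (Lemma~\ref{lem:normalize}).

Throughout, $\alpha$ denotes the number of ones in the binary expansion of $d-1$.

\subsection{Determination among all states}
The corresponding problem among \emph{pure} states is closely tied to embeddings of $\CC\PP^{d-1}$ in Euclidean space. Heinosaari, Mazzarella, and Wolf \cite{HMW13} showed that it requires $4d-O(\log d)$ observables and that $4d-5$ suffice. Using the bilinear maps of Milgram \cite{Mil67}, they also showed that $4d-3-\alpha$ suffice for odd $d$, and $4d-4-\alpha$ for even $d\geq4$. See \cite{WX19} for refinements.

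Excluding mixed states has seemed to be more expensive. Chen, Dawkins, Ji, Johnston, Kribs, Shultz, and Zeng proved in \cite[Th.~1]{CDJ13} that $5d-7$ observables suffice, i.e.\ that $s(d)\leq 5d-6$. They left open whether this is optimal, and considered it very unlikely that $4d-5$ observables could be enough.

We prove in Theorem~\ref{th:upper} that the Milgram bounds of \cite{HMW13} remain true among all states:
\[
s(d)\leq\begin{cases}4d-2-\alpha&\text{if $d$ is odd,}\\ 4d-3-\alpha&\text{if $d$ is even.}\end{cases}
\]
Together with the lower bound in Theorem~\ref{th:lower}, this gives $s(d)=4d-\Theta(\alpha)$, and it shows that for $d\geq3$, $4d-5$ observables suffice exactly when $d-1$ is not a power of two. It also gives the exact value of $s(d)$ for odd $d$ with $\alpha\leq3$ and for even $d$ with $\alpha=2$ (Corollary~\ref{cor:exact}). We do not find the exact value in the remaining dimensions, where our two bounds differ by at most $\alpha-1$.

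\subsection{PhaseLift}
Given vectors $a_1,\ldots,a_n$ and the intensities $|a_j^*x|^2$ of an unknown $x\in\CC^d$, the PhaseLift program of \cite{CSV13} is
\begin{equation}\label{eq:PL}
\text{minimize }\tr X\quad\text{subject to}\quad X\succeq0,\quad a_j^*Xa_j=|a_j^*x|^2\quad(1\leq j\leq n).
\end{equation}
Let $p(d)$ be the least $n$ for which the $a_j$ can be chosen so that $xx^*$ is the unique minimizer for every $x$. Kech \cite{Kec18} proved that $p(d)\leq5d-6$. If one asks only that the intensities determine $x$ up to phase, then $4d-4$ generic vectors suffice \cite{CEHV15}. In $\CC^4$, eleven vectors suffice for this \cite{Vin15}, and ten do not \cite{HK26}.

We prove in Theorem~\ref{th:vectors} that $p(d)\leq4d-3-\alpha$, and that with one more vector the minimization can be omitted. For odd $d$ with $\alpha\leq3$, both numbers are optimal.

\subsection{Method}
We regard vectors as polynomials, as in \cite{Jam59} and \cite{BH15}. The term $\alpha$ comes from repeatedly halving the degree, and the idea of gaining it through a binary recursion goes back to \cite{Mil67}. What we need is a halving step which applies to matrices with one negative eigenvalue and arbitrarily many positive ones. This is Lemma~\ref{lem:descent}. Each application of it uses a list of linear equations, together with one further functional whose sign is forced by the Cauchy--Schwarz inequality. Because their signs are forced, all of these further functionals can be replaced by a single one. The resulting measurements are assembled in \S\ref{sec:sc} and approximated by intensity measurements in \S\ref{sec:intensity}. Lower bounds are treated in \S\ref{sec:lower}.

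\section{Notation and conventions}
In \S\ref{subsec:poly}, we fix notation for matrices and polynomials. \S\ref{subsec:cones} contains two elementary lemmas on cones, and \S\ref{subsec:crit} recalls the eigenvalue criterion for strict completeness.

\subsection{Matrices and polynomials}\label{subsec:poly}
We assume $d\geq2$, index coordinates by $0,\ldots,d-1$, and write $\ii=\sqrt{-1}$. A vector $f\in\CC^d$ is identified with the polynomial $f(t)=\sum_af_at^a$. If $\psi\in\CC(t)$, then $\bar\psi$ is obtained by conjugating its coefficients, so that $\bar\psi(z)=\overline{\psi(\bar z)}$. For a matrix $Q$, set
\[
Q(t,u)\coloneqq\sum_{a,b}Q_{ab}t^au^b .
\]
Thus $(ff^*)(t,u)=f(t)\bar f(u)$. For $t\in\RR$, set $k_t\coloneqq(1,t,\ldots,t^{d-1})^\top$, so that $k_t^*Qk_t=Q(t,t)$. Matrix entries with an index out of range are zero. The $2$-adic valuation of a nonzero integer $e$ is written $v(e)$.

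\subsection{Cones}\label{subsec:cones}
A \emph{cone} is a subset of $\Herm_d$ which contains $0$ and is stable under positive scalars. Cones need not be convex.

\begin{lemma}\label{lem:open}
Let $C$ be a closed cone, and let $M_\delta$ be measurements converging to $M_0$ as $\delta\to0$. If $C\cap\ker M_0=\{0\}$, then $C\cap\ker M_\delta=\{0\}$ for all small $\delta$.
\end{lemma}
\begin{proof}
The unit vectors of $C$ form a compact set. On it, $\|M_0\|$ is bounded away from zero and the convergence is uniform.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $C$ be a closed cone, and let $P_0,\ldots,P_{L-1}$ be linear functionals. Assume that for each nonzero $Q\in C$, the sequence $P_0(Q),\ldots,P_{L-1}(Q)$ has a nonzero term and its first nonzero term is positive. Then some linear functional $T$ is positive on $C\setminus\{0\}$.
\end{lemma}
\begin{proof}
We use induction on $L$. If $L=0$, then $C=\{0\}$. Otherwise, by induction there is a functional $T'$ which is positive on the nonzero elements of $C\cap\ker P_0$. Now $P_0\geq0$ on $C$, and $P_0>0$ on the compact set $\{Q\in C\mid \|Q\|=1,\ T'(Q)\leq0\}$. So we may take $T=T'+cP_0$ for large $c$.
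\end{proof}

\subsection{Strict completeness}\label{subsec:crit}
Let $\Lor\subseteq\Herm_d$ be the closed cone of matrices with at most one negative eigenvalue, counted with multiplicity. Its elements are exactly the matrices
\begin{equation}\label{eq:rep}
Q=\sum_{\nu=1}^Ng_\nu g_\nu^*-ff^*\qquad(f,g_1,\ldots,g_N\in\CC^d).
\end{equation}
Comparing with \eqref{eq:sc} gives the following known criterion \cite{CDJ13,CHST14}.

\begin{fact}\label{fact:crit}
A measurement $M$ is strictly complete if and only if $\Lor\cap\ker M=\{0\}$.
\end{fact}

The cone $\Lor$ is preserved by $Q\mapsto GQG^*$ for any matrix $G$. This allows the usual normalizations.

\begin{lemma}\label{lem:normalize}
A strictly complete measurement of size $n$ exists if and only if there are $n-1$ observables which determine every pure state among all states. In that case the measurement may be taken to be a POVM. If there is a strictly complete intensity measurement of size $n$, then there is one with $\sum_ja_ja_j^*=I$.
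\end{lemma}
\begin{proof}
Adjoining the trace to such a list of observables gives a strictly complete measurement. Conversely, let $M$ be strictly complete. The image under $M$ of the density matrices is compact and convex, and it misses $0$. Hence some linear combination of the coordinates of $M$ has the form $\tr(S\,\cdot\,)$ with $S\succ0$. The measurement $Q\mapsto M(S^{-1/2}QS^{-1/2})$ is strictly complete, and its coordinates span a space containing the trace. That space is spanned by the trace and $n-1$ functionals $\tr(A_j\,\cdot\,)$. After adding multiples of $I$ and rescaling, we have $0\preceq A_j\preceq I/n$, and then the $A_j$ and $I-\sum_jA_j$ form a POVM.

For an intensity measurement, take $S=\sum_ja_ja_j^*$, which is positive definite by Fact~\ref{fact:crit}, and replace $a_j$ with $S^{-1/2}a_j$.
\end{proof}

\section{Binary descent}\label{sec:descent}
In \S\ref{subsec:functionals}, we define the functionals from which our measurements are built. In \S\ref{subsec:levels}, we introduce the levels of a matrix and show how these functionals raise the level until the matrix vanishes. \S\ref{subsec:start} gives two ways to begin this process.

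\subsection{Partial traces}\label{subsec:functionals}
Let $L$ be the least integer with $2^L\geq d$. For $0\leq\ell\leq L$, set $m_\ell\coloneqq\lceil d/2^\ell\rceil$, and for $Q\in\Herm_d$ define $Q^{[\ell]}\in\Herm_{m_\ell}$ by
\[
Q^{[\ell]}_{ij}\coloneqq\sum_{r=0}^{2^\ell-1}Q_{2^\ell i+r,\;2^\ell j+r}\qquad(0\leq i,j<m_\ell).
\]
Set
\[
E\coloneqq\{2^\ell k\mid 0\leq\ell<L,\ k\text{ odd},\ 1\leq k\leq2m_\ell-3\}.
\]
There are $m_\ell-1=\lfloor(d-1)/2^\ell\rfloor$ elements of $E$ with valuation $\ell$. By Legendre's formula,
\begin{equation}\label{eq:count}
|E|=\sum_{\ell\geq0}\left\lfloor\frac{d-1}{2^\ell}\right\rfloor=2d-2-\alpha .
\end{equation}
For $e=2^\ell k\in E$ with $k$ odd, set
\[
\sigma_e(Q)\coloneqq\sum_{\substack{i+j=k\\ j\text{ odd}}}\Imag Q^{[\ell]}_{ij}.
\]
Since $Q^{[\ell]}$ is Hermitian, pairing the terms $(i,j)$ and $(j,i)$ gives
\begin{equation}\label{eq:odd}
Q^{[\ell]}(t,-t)-Q^{[\ell]}(-t,t)=-4\ii\sum_{\substack{1\leq k\leq 2m_\ell-3\\ k\text{ odd}}}\sigma_{2^\ell k}(Q)\,t^k .
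\end{equation}
Finally, define real linear functionals
\[
P_\ell(Q)\coloneqq\int_{-1}^1Q^{[\ell]}(\ii y,-\ii y)\,dy\qquad(0\leq\ell<L).
\]

\begin{example}
If $d=4$, then $L=2$ and $E=\{1,3,5\}\cup\{2\}$. The functionals for $\ell=0$ are
\[
\sigma_1=\Imag Q_{01},\qquad \sigma_3=\Imag(Q_{03}+Q_{21}),\qquad \sigma_5=\Imag Q_{23},
\]
and the one for $\ell=1$ is $\sigma_2=\Imag(Q_{02}+Q_{13})$.
\end{example}

\subsection{Raising the level}\label{subsec:levels}

\begin{definition}\label{def:level}
Let $0\leq\ell\leq L$. A matrix $Q\in\Lor$ \emph{has level $\ell$} if it can be written as in \eqref{eq:rep}, with $f\neq0$, in such a way that
\[
g_\nu(t)=\psi_\nu(t^{2^\ell})f(t)\quad(1\leq\nu\leq N)\qquad\text{and}\qquad\sum_{\nu=1}^N\psi_\nu\bar\psi_\nu=1
\]
for some $\psi_1,\ldots,\psi_N\in\CC(t)$.
\end{definition}

In this situation, put $q=2^\ell$ and write
\[
f(t)=\sum_{r=0}^{q-1}t^rf^{(r)}(t^q),\qquad g_\nu(t)=\sum_{r=0}^{q-1}t^rg_\nu^{(r)}(t^q),
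\]
where the $f^{(r)}$ and $g_\nu^{(r)}$ are polynomials of degree less than $m_\ell$. (The superscripts do not denote derivatives.) Because $1,t,\ldots,t^{q-1}$ is a basis of $\CC(t)$ over $\CC(t^q)$, we have
\begin{equation}\label{eq:components}
g_\nu^{(r)}=\psi_\nu f^{(r)}\qquad\text{for all $\nu$ and $r$.}
\end{equation}

\begin{lemma}\label{lem:top}
If $Q$ has level $L$, then $Q=0$.
\end{lemma}
\begin{proof}
Since $m_L=1$, the $f^{(r)}$ and $g_\nu^{(r)}$ are constants. Some $f^{(r)}$ is nonzero, so the $\psi_\nu$ are constants by \eqref{eq:components}. Then $Q=(\sum_\nu|\psi_\nu|^2-1)ff^*=0$.
\end{proof}

\begin{lemma}\label{lem:descent}
Assume that $Q$ has level $\ell<L$ and that $\sigma_e(Q)=0$ for all $e\in E$ with $v(e)=\ell$. Then $P_\ell(Q)\geq0$. If $P_\ell(Q)=0$, then $Q$ has level $\ell+1$.
\end{lemma}
\begin{proof}
Write $\psi=(\psi_1,\ldots,\psi_N)$, and for $z\in\CC$ set
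\[
Y(z)\coloneqq Q^{[\ell]}(z,\bar z)\qquad\text{and}\qquad\mu(z)\coloneqq\sum_r|f^{(r)}(z)|^2 .
\]
We have $(ff^*)^{[\ell]}=\sum_rf^{(r)}f^{(r)*}$, and likewise for each $g_\nu$. So \eqref{eq:components} gives
\begin{equation}\label{eq:Y}
Y(z)=\mu(z)\bigl(\|\psi(z)\|^2-1\bigr)
\end{equation}
away from the poles of $\psi$. Call $z\in\ii\RR$ \emph{regular} if neither $z$ nor $\bar z=-z$ is a pole of $\psi$ or a zero of $\mu$. Since $f\neq0$, all but finitely many points of $\ii\RR$ are regular.

\begin{steps}
\item\label{step:pos} $Y\geq0$ on $\ii\RR$, and hence $P_\ell(Q)\geq0$.

\emph{Proof of Step~\ref*{step:pos}.} Let $z$ be regular. Evaluating $\sum_\nu\psi_\nu\bar\psi_\nu=1$ at $z$ gives
\begin{equation}\label{eq:inner}
\sum_\nu\psi_\nu(z)\overline{\psi_\nu(\bar z)}=1 .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\psi(z)\|\,\|\psi(\bar z)\|\geq1$. So one of the two norms is at least $1$, and by \eqref{eq:Y} one of $Y(z)$ and $Y(\bar z)$ is nonnegative. But $Y(z)=Y(\bar z)$ by \eqref{eq:odd} and the hypothesis. Thus $Y(z)\geq0$, and continuity takes care of the remaining points.

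\item\label{step:even} If $P_\ell(Q)=0$, then $Q$ has level $\ell+1$.

\emph{Proof of Step~\ref*{step:even}.} By Step~\ref{step:pos}, $Y$ vanishes on the segment from $-\ii$ to $\ii$. For regular $z$ in this segment, $\psi(z)$ and $\psi(-z)$ are therefore unit vectors. Their inner product is $1$ by \eqref{eq:inner}, so they are equal. As this holds for infinitely many $z$, each $\psi_\nu$ is an even rational function, say $\psi_\nu(t)=\chi_\nu(t^2)$. Then $g_\nu(t)=\chi_\nu(t^{2^{\ell+1}})f(t)$ and $\sum_\nu\chi_\nu\bar\chi_\nu=1$.\qedhere
\end{steps}
\end{proof}

\subsection{Starting the descent}\label{subsec:start}
The first lemma applies in every dimension. Its hypothesis consists of $2d-1$ real linear equations.

\begin{lemma}\label{lem:start}
If $Q\in\Lor$ is nonzero and the polynomial $Q(t,t)$ is zero, then $Q$ has level $0$.
\end{lemma}
\begin{proof}
Write $Q$ as in \eqref{eq:rep}. Then $\sum_\nu g_\nu\bar g_\nu=f\bar f$. If $f$ were zero, every $g_\nu$ would vanish on $\RR$, and $Q$ would be zero. So we may take $\psi_\nu=g_\nu/f$.
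\end{proof}

Now suppose $d$ is even. For $t\in\RR$, let $B_Q(t)$ be the Hermitian $2\times2$ matrix with entries
\[
B_Q(t)_{rr'}\coloneqq\sum_{0\leq i,j<d/2}Q_{2i+r,\,2j+r'}\,t^{i+j}\qquad(r,r'\in\{0,1\}),
\]
and set $P_*(Q)\coloneqq\int_{-1}^1\tr B_Q(t)\,dt$. The entries of $B_Q$ have degree at most $d-2$. So the requirement that $B_Q(t)$ be a scalar matrix for all $t$ consists of $3(d-1)$ real linear equations.

\begin{lemma}\label{lem:start-even}
Let $d$ be even, let $Q\in\Lor$ be nonzero, and assume that $B_Q(t)$ is scalar for all $t\in\RR$. Then $P_*(Q)\geq0$. If $P_*(Q)=0$, then $Q$ has level $1$.
\end{lemma}
\begin{proof}
Write $Q$ as in \eqref{eq:rep}, and write $f(t)=f^{(0)}(t^2)+tf^{(1)}(t^2)$. Set $\mathbf f=(f^{(0)},f^{(1)})^\top$, and define $\mathbf g_\nu$ in the same way. For real $t$,
\[
B_Q(t)=\sum_\nu\mathbf g_\nu(t)\mathbf g_\nu(t)^*-\mathbf f(t)\mathbf f(t)^* .
\]
This matrix has at most one negative eigenvalue, and its two eigenvalues are equal. Hence it is a nonnegative scalar, and $P_*(Q)\geq0$.

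Suppose $P_*(Q)=0$. Then $B_Q$ vanishes on $[-1,1]$, hence identically. Taking traces gives $\sum_\nu\|\mathbf g_\nu(t)\|^2=\|\mathbf f(t)\|^2$ on $\RR$. In particular $f\neq0$, since otherwise $Q=0$. Multiplying $B_Q(t)$ on the left by the row $(f^{(1)}(t),-f^{(0)}(t))$ and on the right by its adjoint gives
\[
\sum_\nu\bigl|f^{(1)}(t)g_\nu^{(0)}(t)-f^{(0)}(t)g_\nu^{(1)}(t)\bigr|^2=0\qquad(t\in\RR).
\]
So $\mathbf g_\nu=\psi_\nu\mathbf f$ for some $\psi_\nu\in\CC(t)$, which means that $g_\nu(t)=\psi_\nu(t^2)f(t)$. The trace identity then gives $\sum_\nu\psi_\nu\bar\psi_\nu=1$.
\end{proof}

\section{Strictly complete measurements}\label{sec:sc}
We now combine the results of \S\ref{sec:descent}. Define the subspace
\[
K\coloneqq\{Q\in\Herm_d\mid Q(t,t)=0\text{ for all }t,\ \ \sigma_e(Q)=0\text{ for all }e\in E\},
\]
and for even $d$ also the subspace
\[
K_*\coloneqq\{Q\in\Herm_d\mid B_Q(t)\text{ is always scalar},\ \ \sigma_e(Q)=0\text{ for all even }e\in E\}.
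\]

\begin{proposition}\label{prop:T}
There is a linear functional $T$ which is positive on $(\Lor\cap K)\setminus\{0\}$. If $d$ is even, there is a linear functional $T_*$ which is positive on $(\Lor\cap K_*)\setminus\{0\}$.
\end{proposition}
\begin{proof}
Let $Q\in\Lor\cap K$ be nonzero. It has level $0$ by Lemma~\ref{lem:start}. By Lemma~\ref{lem:descent} and induction, if $P_0(Q)=\cdots=P_{\ell-1}(Q)=0$, then $Q$ has level $\ell$, and $P_\ell(Q)\geq0$ provided $\ell<L$. By Lemma~\ref{lem:top}, the numbers $P_0(Q),\ldots,P_{L-1}(Q)$ cannot all vanish. So the first nonzero one is positive, and Lemma~\ref{lem:merge} applies to $\Lor\cap K$.

For $K_*$, argue in the same way with the sequence $P_*,P_1,\ldots,P_{L-1}$, using Lemma~\ref{lem:start-even} to reach level $1$. The later steps involve only those $\sigma_e$ with $v(e)\geq1$.
\end{proof}

\begin{theorem}\label{th:upper}
For every $d\geq2$, we have $s(d)\leq4d-2-\alpha$. If $d$ is even, then $s(d)\leq4d-3-\alpha$.
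\end{theorem}
\begin{proof}
By Proposition~\ref{prop:T}, the subspace $K\cap\ker T$ meets $\Lor$ only in $0$. By \eqref{eq:count}, it is the kernel of a measurement of size
\[
(2d-1)+(2d-2-\alpha)+1=4d-2-\alpha .
\]
If $d$ is even, then $K_*\cap\ker T_*$ also meets $\Lor$ only in $0$. Exactly $d-1$ elements of $E$ are odd, so this subspace is the kernel of a measurement of size
\[
3(d-1)+(d-1-\alpha)+1=4d-3-\alpha .
\]
Both measurements are strictly complete by Fact~\ref{fact:crit}.
\end{proof}

\section{Intensity measurements}\label{sec:intensity}
The equation $Q(t,t)=0$ can be imposed with the vectors $k_t$, but the $\sigma_e$ are not intensities. In \S\ref{subsec:sparse}, we approximate all the $\sigma_e$ at once by the coefficients of one polynomial with $|E|$ terms. In \S\ref{subsec:perturb}, we measure the values of this polynomial by perturbing the vectors $k_t$.

\subsection{A sparse polynomial}\label{subsec:sparse}
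For $0\leq b<d$, let $\beta_\ell(b)\in\{0,1\}$ be the coefficient of $2^\ell$ in the binary expansion of $b$, and let $r_\ell(b)\in\{0,\ldots,2^\ell-1\}$ be the residue of $b$ modulo $2^\ell$. For $t,\eps>0$, define $w_t^\eps\in\RR^d$ by
\[
(w_t^\eps)_b\coloneqq\sum_{\ell=0}^{L-1}\eps^\ell\beta_\ell(b)\,t^{\,b-2r_\ell(b)},
\]
and set $F^\eps_Q(t)\coloneqq\Imag(k_t^*Qw_t^\eps)$.

\begin{lemma}\label{lem:sparse}
There are linear functionals $\sigma_e^\eps$ on $\Herm_d$, for $e\in E$, such that
\[
F_Q^\eps(t)=\sum_{e\in E}\eps^{v(e)}\sigma_e^\eps(Q)\,t^e\qquad\text{and}\qquad\lim_{\eps\to0}\sigma_e^\eps=\sigma_e .
\]
\end{lemma}
\begin{proof}
Since the diagonal of $Q$ is real,
\[
F_Q^\eps(t)=\sum_{\ell=0}^{L-1}\ \sum_{a\neq b}\eps^\ell\beta_\ell(b)\,(\Imag Q_{ab})\,t^{\,a+b-2r_\ell(b)} .
\]
Consider the term indexed by $(\ell,a,b)$. Let $h=v(a-b)$, so that $h<L$, and write $a=2^hi+r$ and $b=2^hj+r$ with $r=r_h(b)$. Then $i+j$ is odd and $i,j<m_h$, so $i+j\leq2m_h-3$. There are three cases.

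If $\ell<h$, then $\beta_\ell(a)=\beta_\ell(b)$ and $r_\ell(a)=r_\ell(b)$. The term cancels against the one indexed by $(\ell,b,a)$.

If $\ell=h$, then $\beta_\ell(b)=1$ exactly when $j$ is odd, and the exponent of $t$ is $2^h(i+j)$. The terms of this kind add up to $\sum_{e\in E}\eps^{v(e)}\sigma_e(Q)t^e$.

If $\ell>h$, we may assume $\beta_\ell(b)=1$. The exponent of $t$ is
\[
e=(a-b)+2\bigl(b-r_\ell(b)\bigr).
\]
The second summand is divisible by $2^{\ell+1}$, so $v(e)=h$. Since $b\geq2^\ell+r_\ell(b)$, we have $e\geq b-2r_\ell(b)>0$. Since $r_\ell(b)\geq r$, we have $e\leq2^h(i+j)$. Therefore $e\in E$, and the term contributes to the coefficient of $t^e$ a quantity of order $\eps^\ell$ with $\ell>v(e)$.
\end{proof}

\subsection{Perturbing the moment curve}\label{subsec:perturb}

\begin{theorem}\label{th:vectors}
Let $d\geq2$.
\begin{enumerate}
\item\label{th:vectors.PL} There are $4d-3-\alpha$ vectors in $\CC^d$ such that, for every $x\in\CC^d$, the unique minimizer of \eqref{eq:PL} is $xx^*$.
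\item\label{th:vectors.sc} There is a strictly complete intensity measurement of size $4d-2-\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T$ be as in Proposition~\ref{prop:T}. The functional $Q\mapsto\int_{-1}^1Q(t,t)\,dt$ vanishes on $K$, and it is represented by the positive definite matrix $\int_{-1}^1k_tk_t^*\,dt$. Adding a large multiple of it to $T$, we may assume that $T(Q)=\tr(SQ)$ with $S\succ0$. The closed cone
\[
C\coloneqq\{Q\in\Lor\mid T(Q)\leq0\}
\]
meets $K$ only in $0$. Put $R=|E|$. Choose distinct real numbers $y_1,\ldots,y_{2d}$ and distinct positive numbers $t_1,\ldots,t_R$.

\begin{steps}
\item\label{step:F} For small $\eps>0$, the kernel of
\[
M_0(Q)\coloneqq\Bigl(\bigl(Q(y_j,y_j)\bigr)_{j=1}^{2d-1},\ \bigl(F_Q^\eps(t_i)\bigr)_{i=1}^R\Bigr)
\]
meets $C$ only in $0$.

\emph{Proof of Step~\ref*{step:F}.} The first $2d-1$ coordinates vanish exactly when $Q(t,t)$ is the zero polynomial. By Descartes' rule of signs, a nonzero real polynomial with at most $R$ terms has fewer than $R$ positive roots. So by Lemma~\ref{lem:sparse}, the last $R$ coordinates vanish exactly when $\sigma_e^\eps(Q)=0$ for all $e\in E$. Since $\sigma_e^\eps\to\sigma_e$, the claim follows from Lemma~\ref{lem:open}. We fix such an $\eps$ and write $w_i=w_{t_i}^\eps$.

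\item\label{step:delta} For small $\delta>0$, the kernel of the intensity measurement given by the vectors
\begin{equation}\label{eq:frame}
k_{y_1},\ldots,k_{y_{2d-1}}\qquad\text{and}\qquad a_i\coloneqq k_{t_i}-\ii\delta w_i\quad(1\leq i\leq R)
\end{equation}
meets $C$ only in $0$.

\emph{Proof of Step~\ref*{step:delta}.} We have
\[
a_i^*Qa_i=Q(t_i,t_i)+2\delta F_Q^\eps(t_i)+\delta^2w_i^*Qw_i .
\]
The first $2d-1$ vectors force $Q(t_i,t_i)=0$. So the kernel in question equals that of
\[
M_\delta(Q)\coloneqq\Bigl(\bigl(Q(y_j,y_j)\bigr)_{j=1}^{2d-1},\ \bigl(F_Q^\eps(t_i)+\tfrac\delta2w_i^*Qw_i\bigr)_{i=1}^R\Bigr),
\]
and Lemma~\ref{lem:open} applies. We fix such a $\delta$.

\item\label{step:PL} Statement \eqref{th:vectors.PL} holds.

\emph{Proof of Step~\ref*{step:PL}.} There are $2d-1+R=4d-3-\alpha$ vectors in \eqref{eq:frame}. Multiply each of them by $S^{-1/2}$. Suppose $X$ is feasible in \eqref{eq:PL} for the resulting vectors, and $\tr X\leq\tr xx^*$. Then
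\[
Q\coloneqq S^{-1/2}(X-xx^*)S^{-1/2}
\]
lies in $\Lor$ and in the kernel considered in Step~\ref{step:delta}. Moreover, $T(Q)=\tr(X-xx^*)\leq0$. Hence $Q=0$, and $X=xx^*$.

\item\label{step:sc} Statement \eqref{th:vectors.sc} holds.

\emph{Proof of Step~\ref*{step:sc}.} For $1\leq j\leq2d$, set $c_j=\prod_{l\neq j}(y_j-y_l)^{-1}$. A divided difference on $2d$ nodes kills all polynomials of degree at most $2d-2$, so
\[
\sum_{j=1}^{2d}c_jk_{y_j}k_{y_j}^*=0 .
\]
The vectors $c_jk_{y_j}$ span $\CC^d$, so there are $u_j\in\CC^d$ with $\sum_jc_jk_{y_j}u_j^*=S/2$. For $\eta>0$, set $b_j=k_{y_j}+\eta u_j$. Then $\sum_jc_jb_jb_j^*=\eta S+O(\eta^2)$. Because $c_{2d}\neq0$, the intensity measurement given by $b_1,\ldots,b_{2d},a_1,\ldots,a_R$ has the same kernel as
\[
Q\longmapsto\Bigl((b_j^*Qb_j)_{j=1}^{2d-1},\ (a_i^*Qa_i)_{i=1}^R,\ \eta^{-1}\sum_{j=1}^{2d}c_jb_j^*Qb_j\Bigr).
\]
As $\eta\to0$, this map converges to the measurement of Step~\ref{step:delta} with $T$ adjoined. The kernel of the limit meets $\Lor$ only in $0$, since $\Lor\cap\ker T\subseteq C$. By Lemma~\ref{lem:open} and Fact~\ref{fact:crit}, these $2d+R=4d-2-\alpha$ vectors give a strictly complete measurement for small $\eta$.\qedhere
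\end{steps}
\end{proof}

The parameters $\eps$, $\delta$, and $\eta$ above come from compactness arguments. We make no claim about the conditioning of the resulting measurements.

\section{Lower bounds and exact values}\label{sec:lower}
In this section $d\geq3$. Lemma~\ref{lem:embed} is the embedding argument of \cite{HMW13,WX19}, which we include for completeness. Theorem~\ref{th:lower} shows that strict completeness costs at least one further coordinate, and Corollary~\ref{cor:exact} lists the cases where this meets our upper bounds. Set
\[
\kappa\coloneqq\begin{cases}1&\text{if $d$ is odd and $\alpha\equiv2\pmod4$,}\\ 2&\text{if $d$ is odd and $\alpha\equiv3\pmod4$,}\\ 0&\text{otherwise.}\end{cases}
\]
The one result we use without proof is the following theorem of Atiyah--Hirzebruch \cite{AH59} and Mayer \cite{May65}; it is also the basis of the lower bounds in \cite{HMW13,WX19}.

\begin{fact}\label{fact:mayer}
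There is no smooth embedding of $\CC\PP^{d-1}$ in $\RR^{4(d-1)-2\alpha+\kappa}$.
\end{fact}

Let
\[
\Sigma\coloneqq\{xx^*-yy^*\mid x,y\in\CC^d\}=\{xy^*+yx^*\mid x,y\in\CC^d\},
\]
where the two descriptions agree by polarization. A measurement $N$ determines every $x$ up to phase from $N(xx^*)$ exactly when $\Sigma\cap\ker N=\{0\}$.

\begin{lemma}\label{lem:embed}
If a measurement $N$ of size $m$ satisfies $\Sigma\cap\ker N=\{0\}$, then $m\geq4d-2-2\alpha+\kappa$.
\end{lemma}
\begin{proof}
The formula $\Phi([x])=N(xx^*)/\|N(xx^*)\|$ defines a smooth map from $\CC\PP^{d-1}$ to the unit sphere of $\RR^m$. If $\Phi([x])=\Phi([y])$, then after rescaling $y$ we have $xx^*-yy^*\in\ker N$, so $[x]=[y]$. If the derivative of $\Phi$ at $[x]$ vanishes in the direction $y$, then $N(xy^*+yx^*)=2cN(xx^*)$ for some $c\in\RR$. This gives $x(y-cx)^*+(y-cx)x^*=0$, so $y\in\CC x$. Thus $\Phi$ is an embedding. It is not surjective, because $\CC\PP^{d-1}$ is not a sphere for $d\geq3$. Stereographic projection now embeds $\CC\PP^{d-1}$ in $\RR^{m-1}$, and Fact~\ref{fact:mayer} gives $m-1>4(d-1)-2\alpha+\kappa$.
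\end{proof}

\begin{theorem}\label{th:lower}
For every $d\geq3$, we have $s(d)\geq4d-1-2\alpha+\kappa$.
\end{theorem}
\begin{proof}
Let $M$ be strictly complete of size $n$. Then $M(I)\neq0$. Let $N$ be the composition of $M$ with the projection $\RR^n\to\RR^n/\RR M(I)\cong\RR^{n-1}$. Suppose $Z\in\Sigma\cap\ker N$, so that $M(Z+\lambda I)=0$ for some $\lambda\in\RR$. Since $\Sigma=-\Sigma$, we may assume $\lambda\geq0$. Then $Z+\lambda I\in\Lor$, so $Z=-\lambda I$ by Fact~\ref{fact:crit}. But $Z$ has rank at most $2<d$, and therefore $Z=0$. Apply Lemma~\ref{lem:embed} to $N$.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $d\geq3$.
\begin{enumerate}
\item If $d$ is odd and $\alpha\leq3$, then
\[
s(d)=4d-2-\alpha\qquad\text{and}\qquad p(d)=4d-3-\alpha .
\]
The first minimum is attained by a rank-one POVM. No family of fewer than $p(d)$ vectors determines every signal up to phase.
\item If $d=2^k+2$ with $k\geq1$, then $s(d)=4d-5$.
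\item There are $4d-5$ observables which determine every pure state among all states if and only if $d-1$ is not a power of two.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Here $\kappa=\alpha-1$, so the bounds of Theorem~\ref{th:vectors} agree with those of Theorem~\ref{th:lower} and Lemma~\ref{lem:embed}. Lemma~\ref{lem:normalize} supplies the POVM.

(2) Here $d$ is even and $\alpha=2$, so Theorems~\ref{th:upper} and \ref{th:lower} both give $4d-5$.

(3) By Lemma~\ref{lem:normalize}, such observables exist exactly when $s(d)\leq4d-4$. This holds for $\alpha\geq2$ by Theorem~\ref{th:upper}, and it fails for $\alpha=1$ by Theorem~\ref{th:lower}.
\end{proof}

\begin{example}
The values of $s(d)$ which Corollary~\ref{cor:exact} determines for $d\leq15$ are shown below, next to the bound of \cite{CDJ13}.
\[
\begin{array}{c|cccccccccc}
d&3&4&5&6&7&9&10&11&13&15\\\hline
s(d)&9&11&17&19&24&33&35&40&48&55\\
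5d-6&9&14&19&24&29&39&44&49&59&69
\end{array}
\]
The first case left open is $s(8)\in\{25,26\}$. Also, Theorem~\ref{th:vectors} gives $p(4)\leq11$. Since ten vectors cannot determine every signal in $\CC^4$ up to phase \cite{HK26}, it follows that $p(4)=11$.
\end{example}

\end{document}
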